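# A short proof that the quotient of an affine supergroup by a normal subgroup is affine

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a direct proof of the theorem of Masuoka and Zubkov that the quotient of an affine supergroup by a closed normal subgroup is an affine supergroup. The proof is the same in every characteristic and needs no reduction to finite type. It does not use the corresponding theorem for ordinary group schemes, which it reproves.

## 1. Introduction

Let $K$ be a field of characteristic different from $2$. The *dur quotient* of a supergroup $G$ by a subgroup $N$ is the sheaf associated with $R\mapsto G(R)/N(R)$ for faithfully flat coverings. The *fppf quotient* is defined likewise, using finitely presented faithfully flat coverings.

**Theorem.** *Let $G$ be an affine supergroup over $K$ and $N$ a closed normal supersubgroup. Put $A=K[G]$ and $B=A^N$.*

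1. *$B$ is a Hopf subsuperalgebra of $A$, and the affine supergroup $Q$ with $K[Q]=B$ is the dur quotient of $G$ by $N$.*
2. *$N$ is faithfully exact in $G$: the induction functor $A\,\square_{K[N]}-$ is exact and faithful.*
3. *If $G$ is algebraic, then so is $Q$, and $Q$ is also the fppf quotient.*

This is the main theorem of Zubkov [Z, Theorem 6.2], together with the complements stated in his abstract.

### Earlier proofs

For ordinary group schemes the theorem is classical: see Demazure–Gabriel [DG, III, §3, 7.2] and Takeuchi [T]. The textbook proof [W, Chapter 16] uses Chevalley's device of passing from a subspace to its top exterior power. A superspace with nonzero odd part has no top exterior power, and the super case has been treated in three other ways.

* Masuoka [M1, Corollary 5.5 and Theorem 5.9] first proved the theorem in Hopf-algebraic form. His main tool is a structure theorem, the decomposition $K[G]\cong K[G_{\mathrm{ev}}]\otimes\Lambda(W)$, where $G_{\mathrm{ev}}$ is the underlying ordinary group scheme.
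* Zubkov [Z] uses the classical theorem and separates the characteristics. In characteristic $p$ he uses Frobenius maps. In characteristic $0$ he uses finite supergroups, pseudoconnected components and an induction on Lie superalgebras.
* For any closed subgroup $H$, the quotient $G/H$ is affine if and only if $G_{\mathrm{ev}}/H_{\mathrm{ev}}$ is. This is due to Masuoka [M2, §6.1] and Masuoka–Zubkov [MZ]. See also Masuoka–Takahashi [MT] and, for certain tensor categories in positive characteristic, Coulembier–Sherman [CS].

The last route gives the shortest earlier deduction that I know. In the form given in [M2], it rests on the decomposition theorem, on equivalence and injectivity theorems for relative Hopf modules, and on the coflatness criterion for affineness. One must then apply the classical theorem to $G_{\mathrm{ev}}/N_{\mathrm{ev}}$.

### What is new

The proof below uses none of these results. Its core is a one-page construction of a nonconstant invariant of any proper normal subgroup (Proposition 1). Normality allows a minimal space of functions, stable under left and right translation by $N$, to be identified with a subcoalgebra of $K[N]$. The comultiplication of that subcoalgebra then yields the invariant. To my knowledge this argument is new, even for ordinary group schemes.

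The other steps use known ideas and are proved here in full. The flatness argument in Proposition 2 adapts that of Masuoka and Wigner [MW]. The reduction to Proposition 1 and the finite generation argument follow [Z, Lemma 6.3 and Remark 6.1].

## 2. Conventions

From now on we drop the prefix "super". Algebras are supercommutative, groups are affine supergroups, and subgroups are closed. Subspaces, modules and comodules are graded, and $\dim$ is total dimension. Tensor products of algebras and of homogeneous maps obey the sign rule; in particular
$$(u\otimes v)(a\otimes b)=(-1)^{|v||a|}u(a)\otimes v(b).$$
For a Hopf algebra $A$ we write $\Delta,\varepsilon,S$ for the structure maps, and $A^+=\ker\varepsilon$.

If $A=K[G]$ and $x,y\in G(R)=\operatorname{Hom}(A,R)$, we write $f(x)=x(f)$ and $(f\otimes f')(x,y)=f(x)f'(y)$. Thus $(\Delta f)(x,y)=f(xy)$. Identities between functions are meant for points with values in every algebra $R$. Taking universal points shows that they are identities in the corresponding tensor products of coordinate algebras.

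We use only the following elementary facts.

**(F1)** A finite subset of a Hopf algebra lies in a finite-dimensional subcoalgebra $V$. It therefore lies in a finitely generated Hopf subalgebra, namely the one generated by $V+S(V)$.

**(F2)** A prime ideal of an algebra $R$ has the form $\mathfrak p=\mathfrak p_0\oplus R_1$. Localization at $\mathfrak p$ inverts $R_0\setminus\mathfrak p_0$, and the residue field $\kappa(\mathfrak p)$ is an ordinary field. A module is zero if its localizations at all maximal ideals are zero. If $M$ is finitely generated, homogeneous elements that span the fibre $\kappa(\mathfrak p)\otimes_RM$ generate $M_{\mathfrak p}$ (Nakayama's lemma).

**(F3)** Any $r$ generators of a free module of total rank $r$ form a basis. Indeed, suppose $XY=1$ for square matrices over $R$. The idempotent matrix $1-YX$ vanishes over the commutative ring $R/RR_1$, so it is nilpotent, and hence zero.

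**(F4)** A flat map $R\to R'$ is faithfully flat if $R'\mathfrak n\ne R'$ for every maximal ideal $\mathfrak n$ of $R$. Faithful flatness is stable under base change, and it implies that $R\to R'\rightrightarrows R'\otimes_RR'$ is an equalizer. In particular, affine schemes are sheaves.

**(F5)** Finitely generated algebras are Noetherian.

## 3. A proper normal subgroup has a nonconstant invariant

Let $N$ be a normal subgroup of $G$. Put $A=K[G]$ and $C=K[N]=A/I$. Right and left translation give coactions $\rho:A\to A\otimes C$ and $\lambda:A\to C\otimes A$:
$$(\rho f)(x,n)=f(xn),\qquad(\lambda f)(n,x)=f(nx).$$
By definition, $A^N=\{f\in A:\rho f=f\otimes1\}$.

Call a subspace $D\subseteq A$ *stable* if $\rho D\subseteq D\otimes C$ and $\lambda D\subseteq C\otimes D$. Call it *minimal* if it is minimal among nonzero stable subspaces. For $g\in G(K)$, let $\mathfrak m_g$ be the ideal of functions vanishing at $g$, and put $\mathfrak m=\mathfrak m_1=A^+$.

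**Proposition 1.** *If $N\ne G$, then $A^N\ne K$.*

*Proof.* Taking invariants commutes with field extension, so we are free to extend $K$.

**Step 1. After extending $K$, there is a minimal subspace $D$ such that $D\not\subseteq\mathfrak mD$ and the elements of $D$ have a common zero $z\in G(K)$.**

The ideal $I$ is nonzero and stable, and subcoalgebras of $A$ are stable. By (F1), $I$ contains a nonzero finite-dimensional stable subspace. Choose a field extension, and such a subspace $D'$ over it, with $\dim D'$ as small as possible. Rename the field $K$. Then $D'$ is minimal, and it remains minimal under every further field extension.

The ideal $AD'$ is nonzero and finitely generated. By (F2), it has a nonzero fibre at some maximal ideal. Extending $K$ to the residue field gives a point $g\in G(K)$ at which the fibre $AD'/\mathfrak m_gD'$ is nonzero. Hence $D'\not\subseteq\mathfrak m_gD'$.

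Define an automorphism $T$ of the algebra $A$ by $(Tf)(x)=f(gx)$. It takes $\mathfrak m_g$ to $\mathfrak m$. It also permutes the stable subspaces, because $g(xn)=(gx)n$ and $g(nx)=(gng^{-1})(gx)$. The elements of $D'\subseteq I$ vanish at $1$, so $D=TD'$ and $z=g^{-1}$ have the required properties.

**Step 2. There is a homogeneous injective linear map $\theta:D\to C$ such that**
$$(\theta\otimes\mathrm{id})\rho=\Delta\theta=(\mathrm{id}\otimes\theta)\lambda .\tag{1}$$

Let $f\in D$, and write $\rho f=\sum f_i\otimes c_i$ with $f_i\in D$. We have $nx=x\,(x^{-1}nx)$, and $x^{-1}nx$ is a point of $N$. Therefore
$$f(nx)-f(xn)=\sum_i f_i(x)\,\bigl[c_i(x^{-1}nx)-c_i(n)\bigr].\tag{2}$$
Each bracket is a function of $(x,n)\in G\times N$ that vanishes at $x=1$, so it lies in $\mathfrak m\otimes C$. Thus (2) shows that
$$\sigma\lambda f-\rho f\in\mathfrak mD\otimes C,\qquad\text{where }\ \sigma(c\otimes a)=(-1)^{|c||a|}a\otimes c.$$

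By Step 1 there is a homogeneous linear form $t:A\to K$, even or odd, with $t(\mathfrak mD)=0$ and $t(D)\neq0$. The sign rule gives $(t\otimes\mathrm{id})\sigma=\mathrm{id}\otimes t$. We may therefore define, on $D$,
$$\theta=(t\otimes\mathrm{id})\rho=(\mathrm{id}\otimes t)\lambda .$$
The first expression and coassociativity of $\rho$ give the first equality in (1). The second expression and coassociativity of $\lambda$ give the second.

By (1), $\ker\theta$ is stable. It is not all of $D$, since $\varepsilon\theta=t|_D\ne0$. As $D$ is minimal, $\theta$ is injective.

**Step 3. The invariant.**

Put $E=\theta(D)$. By (1),
$$\Delta E\subseteq(E\otimes C)\cap(C\otimes E)=E\otimes E.$$
Take $0\ne c\in E$, and let $F\in D\otimes D$ be the element with $(\theta\otimes\theta)F=\Delta c$. Then $F\ne0$.

Apply the injective map $\theta\otimes\mathrm{id}\otimes\theta$ to $(\rho\otimes\mathrm{id})F$ and to $(\mathrm{id}\otimes\lambda)F$. By (1), the results are $(\Delta\otimes\mathrm{id})\Delta c$ and $(\mathrm{id}\otimes\Delta)\Delta c$. No extra signs arise, because $\rho$, $\lambda$ and $\Delta$ are even. These two results are equal, so $(\rho\otimes\mathrm{id})F=(\mathrm{id}\otimes\lambda)F$. In other words,
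$$F(xn,y)=F(x,ny).\tag{3}$$

Define $\Phi\in A\otimes A$ by $\Phi(x,y)=F(x,x^{-1}y)$. This change of variables is invertible, so $\Phi\ne0$. By (3), $\Phi(xn,y)=\Phi(x,y)$. Since $F\in D\otimes D$, we also have $\Phi(z,y)=0$. Hence
$$0\neq\Phi\in(A^N\cap\mathfrak m_z)\otimes A .$$
So some nonzero invariant vanishes at $z$, and such an invariant is not constant. ∎

The link between invariants and solutions of (3), that is, elements of $A\,\square_CA$, is familiar from the study of monomorphisms of coalgebras; see [A, C]. The new point is that (2) produces a nonzero solution inside $D\otimes D$.

## 4. Faithful flatness

**Proposition 2.** *A Hopf algebra $A$ is faithfully flat over every Hopf subalgebra $B$.*

*Proof.* Let $\pi:G\to Q$ be the homomorphism corresponding to $B\subseteq A$.

**Flatness.** By (F1), $A$ is the directed union of the finitely generated $B$-modules $M=BV$, where $V$ runs over the finite-dimensional subcoalgebras of $A$. Fix such an $M$, and note that $\Delta M\subseteq A\otimes M$.

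Define an automorphism $\xi$ of the left $A$-algebra $A\otimes A$ by $(\xi F)(x,y)=F(x,xy)$. Explicitly,
$$\xi(a\otimes m)=\sum am_{(1)}\otimes m_{(2)},\qquad \xi^{-1}(a\otimes m)=\sum aS(m_{(1)})\otimes m_{(2)}.$$
Both maps preserve $A\otimes B$ and $A\otimes M$. Let $\mathfrak d$ be the kernel of the multiplication $A\otimes B\to A$. Since $(\xi F)(x,1)=F(x,x)$, we have $\xi(\mathfrak d)=A\otimes B^+$. So $\xi$ induces an isomorphism of $A$-modules
$$A\otimes_BM=(A\otimes M)/\mathfrak d(A\otimes M)\ \cong\ A\otimes(M/B^+M).$$
Thus $A\otimes_BM$ is free, of some finite total rank $r$.

Let $\mathfrak P$ be a maximal ideal of $A$. Put $\mathfrak p=\mathfrak P\cap B$ and $A_{\mathfrak p}=B_{\mathfrak p}\otimes_BA$. Extending scalars from $\kappa(\mathfrak p)$ to $A/\mathfrak P$ shows that $\kappa(\mathfrak p)\otimes_BM$ has dimension $r$. By (F2), $M_{\mathfrak p}$ has $r$ homogeneous generators. By (F3), their images form a basis of $A_{\mathfrak p}\otimes_BM$ over $A_{\mathfrak p}$. Since $B_{\mathfrak p}\subseteq A_{\mathfrak p}$, the generators are linearly independent over $B_{\mathfrak p}$.

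Hence every $M_{\mathfrak p}$ is free over $B_{\mathfrak p}$, and their directed union $A_{\mathfrak p}$ is flat over $B$. So is its further localization $A_{\mathfrak P}$. This holds for every $\mathfrak P$, so $A$ is flat over $B$.

**Faithfulness.** By (F4), it suffices to show that the fibre of $\pi$ over any field-valued point $q$ of $Q$ is nonempty. Extending $K$, we may assume $q\in Q(K)$. We use a form of the usual argument that two dense translates meet.

Define $\beta:B\to A$ by $(\beta b)(y)=b(q\,\pi(y))$. This is an automorphism of $B$ followed by the inclusion, so it is injective. Let $R=A\otimes_{B,\beta}A$, where $B$ acts on the first factor by inclusion and on the second through $\beta$. Tensoring $\beta$ with the flat $B$-module $A$ gives an injection $A\to R$. So $R\ne0$.

The two canonical maps $A\to R$ are points $x,y\in G(R)$ with $\pi(x)=q\,\pi(y)$. Thus $xy^{-1}$ is a point of the fibre over $q$, with values in a nonzero algebra. ∎

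We record one formula. The kernel $H$ of $\pi$ has $K[H]=A/AB^+$. The map $(x,h)\mapsto(x,xh)$ is an isomorphism $G\times H\to G\times_QG$, with inverse $(x,y)\mapsto(x,x^{-1}y)$. It gives an isomorphism of left $A$-algebras
$$A\otimes_BA\ \cong\ A\otimes K[H],\tag{4}$$
which commutes with right translation by $H$ in the second factors.

## 5. Proof of the Theorem

**Part 1.** Let $f\in B=A^N$. By normality,
$$f(xny)=f(xy\cdot y^{-1}ny)=f(xy)=f(xyn),$$
$$f\bigl((xn)^{-1}\bigr)=f(x^{-1}\cdot xn^{-1}x^{-1})=f(x^{-1}).$$
So $\Delta f\in(B\otimes A)\cap(A\otimes B)=B\otimes B$ and $Sf\in B$. Hence $B$ is a Hopf subalgebra. Let $\pi:G\to Q$ be the corresponding homomorphism and $H$ its kernel. Since $f(n)=f(1)$ for all $f\in B$, the group $N$ is a normal subgroup of $H$.

By Proposition 2, the functor $A\otimes_B-$ preserves the exact sequence of $B$-modules
$$0\longrightarrow B\longrightarrow A\xrightarrow{\ f\mapsto\rho f-f\otimes1\ }A\otimes C .$$
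So the $N$-invariants of the left side of (4) are $A\otimes1$. Those of the right side are $A\otimes K[H]^N$. It follows that $K[H]^N=K$. Proposition 1, applied to $N\subseteq H$, now gives
$$N=H,\qquad\text{that is,}\qquad I=AB^+.$$

Consequently $G(R)/N(R)\to Q(R)$ is injective for every $R$. Moreover, each point $q:B\to R$ of $Q$ lifts to $G$ over the algebra $R\otimes_BA$, which is faithfully flat over $R$ by Proposition 2. Since $Q$ is a sheaf, these two properties say that $Q$ is the dur quotient.

**Part 2.** For a left $C$-comodule $W$ with coaction $\lambda_W$, the space $A\,\square_CW$ is the kernel of the $B$-linear map
$$\rho\otimes\mathrm{id}-\mathrm{id}\otimes\lambda_W:A\otimes W\to A\otimes C\otimes W.$$
Flatness and (4) give natural isomorphisms
$$A\otimes_B(A\,\square_CW)\cong(A\otimes_BA)\,\square_CW\cong(A\otimes C)\,\square_CW\cong A\otimes W .$$
The functors $A\otimes_B-$ and $A\otimes-$ are exact and faithful. Hence so is $A\,\square_C-$.

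**Part 3.** Suppose $A$ is finitely generated. By (F5), the ideal $I=AB^+$ is generated by finitely many elements of $B^+$. By (F1), these lie in a finitely generated Hopf subalgebra $B'\subseteq B$, and then $I=A(B')^+$.

Formula (4) for $B'$ reads $A\otimes_{B'}A\cong A\otimes C$. For $b\in B$, this isomorphism sends $1\otimes b-b\otimes1$ to $\rho b-b\otimes1=0$. By Proposition 2 and (F4), $b\in B'$. So $B=B'$ is finitely generated, and $Q$ is algebraic.

By (F5), $A$ is then a finitely presented $B$-algebra. The coverings $R\to R\otimes_BA$ used in Part 1 are therefore fppf coverings, and $Q$ is also the fppf quotient. ∎

**Remark.** When everything is purely even, no step uses the restriction on the characteristic. The same text thus proves the classical theorem for all affine group schemes over any field.
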